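\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{\textbf{Integrability of geodesic motions in two dimensional spacetimes through the cancellation of non-local terms}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dimakis, Terzis and Christodoulakis showed that geodesic motion on any surface is integrable in principle, by means of non-local charges which cannot all be evaluated until the motion is known. We prove that, in Lorentzian signature, an arbitrarily small change of the metric makes the non-local terms cancel exactly. For every finite $k\geq2$, each $C^k$ metric $f(x,y)\,dx\,dy$ on a compact rectangle is a $C^k$ limit of metrics that possess a nontrivial Killing tensor on the whole rectangle. Their geodesic flows are Liouville integrable in the ordinary sense, and the general geodesic is given by a quadrature. There is no restriction on the size of the rectangle, on the curvature or on conjugate points. The change of the metric cannot be avoided, since a generic metric has no nontrivial Killing tensor.
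\end{abstract}

\section{Introduction}

Conserved quantities are our main tool for solving equations of motion. For the geodesics of a surface a single one, independent of the Hamiltonian, suffices for Liouville integrability. The most useful are those polynomial in the momenta, which correspond to Killing tensors.

Dimakis, Terzis and Christodoulakis \cite{DTC} studied the conserved charges that conformal Killing vectors generate for a massive particle. Each charge contains an integral along the trajectory. They concluded that every two dimensional metric is locally integrable in principle, and they reduced its geodesic equations to one ordinary differential equation of first order. This result has two limitations. A choice of gauge removes the integral from only one charge, so the second cannot be evaluated in advance. Moreover, the reduction requires a solution of an auxiliary partial differential equation, which is the Hamilton--Jacobi equation itself. Later work turned the charges into local expressions on special backgrounds, notably pp-waves \cite{Elbistan,Dimakis}.

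As for polynomial integrals, there are surfaces on which they occur with arbitrarily high degree \cite{Kiyohara}. The metrics admitting them obey systems of hydrodynamic type \cite{BM,MP}, and local solutions have been obtained by the hodograph method \cite{PT,Agapov}. Such metrics are exceptional: Kruglikov and Matveev \cite{KM} proved that a generic $C^k$ metric, $k\geq2$, has no nontrivial Killing tensor. They also record, crediting Bryant, that on a surface at least $2d+2$ derivatives of the metric are needed to exclude an integral of degree $d$ generically. This last statement, which concerns Taylor coefficients at one point, is the closest published result to ours of which we are aware.

Here we prove that two dimensional Lorentzian metrics with a nontrivial Killing tensor are nevertheless dense, on coordinate rectangles of any size. Up to an arbitrarily small error in the metric, both limitations above are thereby removed. The additional charge is local, autonomous and polynomial, and no differential equation remains once it is given.

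The proof borrows several ideas. We recover a metric from rational curves in its space of complex geodesics, as in twistor theory \cite{Hitchin,LM}. We continue holomorphic integrals step by step with automorphisms of Anders\'en--Lempert type \cite{AL}, much as Forstneri\v{c} does for functions without critical points \cite{Forstneric}. Finally, we solve an equation of real principal type by means of an escape function, following Duistermaat and H\"ormander \cite{DH}.

The paper is organized as follows. Section 2 sets up the geodesic problem. In section 3 we introduce a family of non-local charges, find when their integrals cancel and state the theorem. Sections 4, 5 and 6 contain the three steps of its proof. Section 7 gives two examples and section 8 our conclusions.

\section{The geodesic problem}

We write the metric in null coordinates as
\begin{equation}\label{metric}
g=-4f(x,y)\,dx\,dy,\qquad f=e^{\lambda}>0 .
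\end{equation}
(The conformal factor of \cite{DTC} is $-2f$ in this notation.) A particle of unit mass has the Lagrangian $-2f\dot x\dot y/N-N/2$, where $N$ is the einbein. The momenta $p,q$ conjugate to $x,y$ obey the constraint $H:=pq/f=1$. In the gauge where $x$ is the time,
\begin{equation}\label{eom}
\frac{dy}{dx}=\frac{f}{q^2},\qquad \frac{dq}{dx}=\frac{f_y}{q},\qquad \frac{dp}{dx}=p\,\lambda_x .
\end{equation}
The first two are Hamilton's equations for the Hamiltonian $-f/q$.

In terms of the slope $s=dy/dx$ we have $p^2=fs$ and $q^2=f/s$, and the geodesics are the trajectories of
\begin{equation}
X=\partial_x+s\,\partial_y+s(\lambda_x-s\lambda_y)\,\partial_s .
\end{equation}
The direction of $X$ extends regularly to $s=\infty$. Negative slopes describe spacelike geodesics and $s=0,\infty$ the null ones. For other values than these last two, $X$ spans the kernel of
\begin{equation}\label{omega}
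\omega=d\big(\sqrt{fs}\,dx+\sqrt{f/s}\,dy\big).
\end{equation}
The overall sign of $\omega$ is ambiguous and plays no role. A function of $(x,y,s)$ annihilated by $X$ is called an integral. When $f$ is analytic we let $s$ range over the Riemann sphere, and we call a holomorphic map real if it commutes with complex conjugation.

The auxiliary equation of \cite{DTC} now reads
\begin{equation}\label{HJ}
\partial_y h=\partial_x\left(f/h\right).
\end{equation}
It says that $h\,dx+(f/h)\,dy$ is closed, so it is the Hamilton--Jacobi equation. Equivalently, the graph $s=h^2/f$ is tangent to $X$. A real solution gives the first order equation $dy/dx=h^2/f$ for a one parameter family of geodesics. We shall use complex solutions instead, and many of them at once.

\section{A family of non-local charges and their cancellation}

Let $h$ be a nowhere vanishing solution of \eqref{HJ}, so that $hh_y=f_x-fh_x/h$. Together with \eqref{eom} this gives
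\begin{equation}\label{cofactor}
\frac{d}{dx}\,p^2=2\lambda_x\,p^2,\qquad \frac{d}{dx}\,(p^2-h^2)=2\,\frac{h_x}{h}\,(p^2-h^2).
\end{equation}
We thus have the non-local conserved charges
\begin{equation}
I_0=\ln p^2-2\int\partial_x\ln f\,dx,\qquad I_h=\ln(p^2-h^2)-2\int\partial_x\ln h\,dx .
\end{equation}
The first is a form of the charge that \cite{DTC} associates with the conformal Killing vector $\partial_x$.

Suppose that solutions $h_1,\dots,h_m$ and an integer $n$ satisfy
\begin{equation}\label{cancel}
f^{\,n}\prod_{i=1}^m|h_i|^2=\text{const}.
\end{equation}
Then the integrals cancel in $nI_0+2\sum_i\re I_{h_i}$, and \eqref{cofactor} shows that
\begin{equation}\label{K}
K=p^{2n}\prod_{i=1}^m\big|p^2-h_i^2H\big|^2
\end{equation}
is conserved on $H=1$. Describing a polynomial integral through its roots is a known device, see for example \cite{PT}.

For $n\geq1$, the function $K$ is a real homogeneous polynomial in the momenta. Its Poisson bracket with $H$ is again a homogeneous polynomial and vanishes on $H=1$, so it vanishes identically. Hence $K$ defines a Killing tensor of rank $2n+4m$. On $q=0$ we have $K=p^{2n+4m}$ and $H=0$, so the Jacobian $\partial(K,H)/\partial(p,q)$ is a nonzero polynomial at every point $(x,y)$. The system is therefore Liouville integrable. A simple root $p=h(x,y;K_0)$ of the algebraic equations $K=K_0$, $H=1$ is a complete solution of \eqref{HJ}, and the geodesics follow from Jacobi's quadrature
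\begin{equation}\label{quad}
\frac{\partial}{\partial K_0}\int\Big(h\,dx+\frac fh\,dy\Big)=\text{const}.
\end{equation}

Our result is that a small change of $f$ always suffices to achieve \eqref{cancel}.

\medskip
\noindent\textbf{Theorem.} \emph{Let $R$ be a compact rectangle with sides parallel to the axes. Let $k\geq2$ be an integer, $f\in C^k(R)$ a positive function and $\varepsilon>0$. Then there is a positive $\tilde f\in C^k(R)$ with $\|\tilde f-f\|_{C^k}<\varepsilon$ for which \eqref{HJ} has nowhere vanishing complex solutions $h_1,\dots,h_m\in C^k(R)$ satisfying \eqref{cancel} with some $n\geq1$. In particular, the metric $-4\tilde f\,dx\,dy$ has the nontrivial Killing tensor \eqref{K} on all of $R$, and its geodesic flow is Liouville integrable.}
\medskip

We first construct a nearby metric with an integral that is holomorphic for all slopes outside a small region around $s=\infty$. From it we derive a version of \eqref{cancel} with a continuum of factors. A second small change of the metric then makes the number of factors finite.

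\section{Conserved quantities for complex velocities}

We may assume that $R$ contains the origin, and we fix a rectangle $R'$ containing $R$ in its interior. By the Weierstrass theorem we may also assume that $\lambda$ is a real polynomial multiplied by $e^{-y^2}$. We fix an integer $\nu\geq3$, which depends only on $k$ and is specified in section 6.1.

\subsection{Labels for the geodesics}

For large slopes we use $y$ as the time and $\varsigma=p^{-2}=1/(fs)$ as a variable:
\begin{equation}\label{vertical}
\frac{dx}{dy}=f\varsigma,\qquad \frac{d\varsigma}{dy}=-2f_x\,\varsigma^2 .
\end{equation}
Let $(\sigma,\tau)$ be the values of $(\varsigma,x)$ at $y=0$. They are holomorphic integrals near $R'\times\{s=\infty\}$, and $\omega=d\sigma^{-1/2}\wedge d\tau$. For small $c$ let $s_c(x,y)$ be the slope at which $\sigma=c$, and put $\tau_c=\tau(x,y,s_c)$. Then $\tau_c=x-c\int_0^yf\,dy+O(c^2)$.

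Fix a line $x=x_0$ to the left of $R'$, and let $Z_0$ be the value of $(q^{-2},y)$ on it. This is a holomorphic integral for $|s|\leq3s_0$ with some $s_0>0$, and its first component has there a single, simple zero at $s=0$. It is also defined for all real finite slopes, because $f$ and $1/f$ are bounded for real $y$ and bounded real $x$.

We choose $\sigma_0>0$ so small that the following two properties hold.
\begin{itemize}
\item[(P1)] For non-real $c$ with $|c|\leq2\sigma_0$, the maps $(\re\tau_c,\ \im\tau_c/\im c)$ embed $R'$ in the plane, with uniform bounds on them and their inverses.
\item[(P2)] If $\rho$ is the first component of $Z_0$, then $s\,\partial_s\ln|\rho|>0$ at $\sigma=\pm\sigma_0$.
\end{itemize}
Property (P1) holds because these maps converge to $(x,-\int_0^yf\,dy)$ in $C^\infty$ as $c\to0$. For (P2), follow a geodesic with small real initial $\varsigma$ back to $x=x_0$. The derivatives of $f$ have Gaussian decay in $y$. Hence \eqref{vertical} and its variational equations give $\varsigma_{\rm end}=\varsigma+O(\varsigma^2)$ and $\partial\varsigma_{\rm end}/\partial\varsigma=1+O(\varsigma)$. The end point has $|y|\asymp1/|\varsigma|$ and $\partial y/\partial\varsigma=O(\varsigma^{-2})$, so $f_{\rm end}-1$ and its derivative in $\varsigma$ are exponentially small. Since $\rho=1/(f^2\varsigma)_{\rm end}$, we obtain $s\,\partial_s\ln|\rho|=1+O(\varsigma)$.

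The region of slopes that we exclude is $\sigma\in D$, where
\begin{equation}\label{lens}
D=\Big\{\sigma_0\tanh w:\ |\im w|<\frac{\pi}{2\nu}\Big\}
\end{equation}
is a convex lens with corners at $\pm\sigma_0$. We cut $R'$ into strips $R_j=\{x_j\leq x\leq x_{j+1}\}$, $j=1,\dots,J$, and let $Z_j$ be the value of $(q^{-2},y)$ at $x=x_j$. If the strips are narrow enough, $Z_j$ is a holomorphic integral near the compact set
\[
\{(x,y,s):\ (x,y)\in R_j,\ |s|\geq s_0,\ \sigma\notin D\},
\]
with values in $Y=\C^*\times\C$. Here and below, ``$\sigma\notin D$'' includes the slopes at which $\sigma$ is not defined.

\subsection{Replacing the evolution by automorphisms}

We have $Z_{j-1}=\Phi_j\circ Z_j$, where $\Phi_j$ is the evolution from $x_j$ to $x_{j-1}$. Complex solutions may blow up, so $\Phi_j$ is defined only on an open subset of $Y$. This is what prevents the $Z_j$ from combining into one integral.

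We approximate $\Phi_j$ by maps defined everywhere. Consider the Hamiltonians
\[
(\tilde y\,q)^r,\qquad \tilde y=y+\alpha+\beta q^{-r-1},
\]
with $r$ odd and positive and $\alpha,\beta$ real. Their flows preserve $\tilde yq$ and multiply $\tilde y$ and $q$ by reciprocal exponentials, so they are complete on $\{q\neq0\}$. They commute with $q\mapsto-q$ and therefore act on $Y$. The coefficient of $\beta$ in $(\tilde yq)^r$ is $r(y+\alpha)^{r-1}/q$. Hence the real span of these Hamiltonians contains $P(y)/q$ for every real polynomial $P$.

Now approximate $f$ by a polynomial in $y$ with coefficients piecewise constant in $x$, and apply the Lie--Trotter product formula. We obtain real automorphisms $\Theta_j$ of $Y$ that preserve $\omega$ and converge to $\Phi_j$ uniformly on compact subsets of its domain. In the rest of this section ``close'' refers to this limit, on neighborhoods that stay fixed.

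\subsection{Matching with the nearly null geodesics}

Let $\cA_j=\{(c,\tau_c(x,y)):\ c\in\partial D,\ (x,y)\in R_j\}$ and $\cA=\bigcup_j\cA_j$. For non-real $c$ the function $\tau_c$ is injective on $R'$, by (P1). For $c=\pm\sigma_0$ its level sets in $R'$ are monotone arcs, hence connected. It follows that $Z_j$ may be regarded as a holomorphic function of $(\sigma,\tau)$ near $\cA_j$, which preserves $\omega$. It also follows that $Z_{j-1}=\Phi_j\circ Z_j$ near $\cA_{j-1}\cap\cA_j$, and that $\cA_i\cap\cA_j$ lies in all the sets with intermediate indices.

We need real holomorphic maps $G_j$ near $\cA_j$ which are close to $Z_j$, preserve $\omega$ and satisfy
\begin{equation}\label{match}
G_{j-1}=\Theta_j\circ G_j\qquad\text{near }\cA_{j-1}\cap\cA_j .
\end{equation}
Define $\gamma_{j-1,j}$, close to the identity, by $Z_{j-1}\circ\gamma_{j-1,j}=\Theta_j\circ Z_j$. Compositions and inverses give a cocycle $\gamma_{ij}$ near the sets $\cA_i\cap\cA_j$. Take a partition of unity $\chi_i$ near $\cA$, invariant under conjugation and subordinate to small neighborhoods of the $\cA_i$. The smooth maps
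\[
b_j=\frac{\sum_i(\chi_i\circ\gamma_{ij})\,\gamma_{ij}}{\sum_i\chi_i\circ\gamma_{ij}}
\]
are close to the identity and satisfy $b_j=b_i\circ\gamma_{ij}$. They therefore carry the standard complex structure to a single complex structure near $\cA$, which is $C^\infty$ close to the standard one.

The fibers of $\cA$ over $\partial D$ are closed Jordan domains or segments, and Laurent polynomials are dense in $C(\partial D)$. Thus $\cA$ is holomorphically convex in $\C^*\times\C$ and has arbitrarily small strictly pseudoconvex neighborhoods. We fix one. For the new complex structure it is still strictly pseudoconvex, and $|\sigma|^2+|\tau|^2$ is still strictly plurisubharmonic. H\"ormander's $L^2$ estimate \cite{HormanderL2} then solves the $\bar\partial$ equation with a uniform bound. Together with interior estimates, it gives small corrections that turn $\sigma,\tau$ into holomorphic coordinates $\iota$ for the new structure. We make $\iota$ real by averaging it with its conjugate. The maps $G_j=Z_j\circ(\iota\circ b_j)^{-1}$ are holomorphic and satisfy \eqref{match}.

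By \eqref{match}, $G_j^*\omega=\mathcal J\omega$ with a function $\mathcal J$ that is close to $1$ and independent of $j$. Every fiber of $\cA$ is simply connected and contains $\tau=0$. So $(\sigma,\tau)\mapsto(\sigma,\int_0^\tau\mathcal J\,d\tau)$ is well defined near $\cA$. Composing all the $G_j$ with its inverse makes them preserve $\omega$.

\subsection{Recovering a metric}

Fix a point $o\in R_j$. We cover the sphere of slopes over $o$ by the disc $|s|<2s_0$, a slight enlargement of the disc $\sigma\in D$, and a slight enlargement of the annulus $\{|s|>s_0,\ \sigma\notin\bar D\}$. For $(x,y)$ near $o$ we seek bounded holomorphic maps $\varphi_0,\varphi_\infty,\varphi_j$ from these three sets to $\C^2$ such that
\begin{equation}\label{RH}
\varphi_j=G_j\circ\varphi_\infty,\qquad \varphi_0=\Theta_1\circ\dots\circ\Theta_j\circ\varphi_j
\end{equation}
on the two overlaps. We require that $\varphi_0(0)=(0,y)$, that $\varphi_\infty(\infty)=(0,x)$, and that the first component of $\varphi_\infty$ be asymptotic to $1/(fs)$.

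The unperturbed problem has the solution $Z_0$, $(\sigma,\tau)$, $Z_j$. Its linearization is the \v{C}ech differential of a rank two bundle on the sphere, namely the tangent bundle of $(x,y,s)$ space modulo $X$. This bundle is an extension of $\cO(1)$ by the tangent bundle $\cO(2)$ of the sphere, so it is $\cO(2)\oplus\cO(1)$. Vanishing at $0$ and $\infty$ turns it into $\cO\oplus\cO(-1)$. The latter has $H^1=0$, and its sections are the multiples of $s\partial_s$, which the last requirement excludes. The linearization is therefore invertible.

By the implicit function theorem, \eqref{RH} has a unique solution close to the unperturbed one, and it is holomorphic in $(x,y)$. This is Kodaira's stability argument \cite{Kodaira}. By uniqueness the solution is real and does not depend on $o$. On the edge $x=x_j$, equation \eqref{match} shows that $(\varphi_0,\varphi_\infty,\Theta_j\circ\varphi_j)$ solves the problem for the strip $R_{j-1}$. Consequently $\varphi_0$, $\varphi_\infty$ and
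\begin{equation}
(F,Q):=\Theta_1\circ\dots\circ\Theta_j\circ\varphi_j
\end{equation}
do not depend on $j$, and $\varphi_0$ continues $(F,Q)$ to $s=0$.

The three maps pull $\omega$ back to one closed form $\tilde\omega$, and $s^{1/2}\tilde\omega$ is single valued and holomorphic for $s\in\C^*$. The conditions at $0$ and $\infty$ show that, at both points, the coefficient of $ds\wedge dx$ is $O(|s|^{-1/2})$ and that of $ds\wedge dy$ is $O(|s|^{-3/2})$. By Liouville's theorem these coefficients are those of
\[
d\big(a_1s^{1/2}dx+a_2s^{-1/2}dy\big)
\]
for certain functions $a_1,a_2$ of $(x,y)$, which are close to $\sqrt f$. The difference of the two forms is a closed multiple of $dx\wedge dy$. It is thus independent of $s$ and odd in $s^{1/2}$, so it vanishes. After the rescaling $s\mapsto a_1s/a_2$, the form $\tilde\omega$ is \eqref{omega} for the conformal factor $a_1a_2$. The three maps are constant along its kernel, so they are integrals for this new metric.

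From now on $f$ denotes $a_1a_2$ and $(\sigma,\tau)$ denotes $\varphi_\infty$. We have obtained an analytic metric, as close as we wish to the original one, with the following properties over $R'$.
\begin{itemize}
\item[(a)] The real holomorphic integrals $\sigma,\tau$ are defined near $\sigma\in\bar D$ and are close to the original ones. In particular they satisfy (P1) there. Also $fs\sigma\to1$ as $s\to\infty$.
\item[(b)] The real holomorphic integrals $F,Q$ are defined near $\sigma\notin D$, and $dF\wedge dQ\neq0$. The function $F/s$ has no zeros and equals $1/f$ at $s=0$.
\item[(c)] By (P2), $s\,\partial_s\ln|F|>0$ at $\sigma=\pm\sigma_0$.
\end{itemize}

\section{The cancellation for a continuum of charges}

Choose $t_1>1$ so close to $1$ that (a) and (b) hold on the shell $\sigma\in t_1\bar D\setminus D$, and (c) holds at its real points. The slopes with $\sigma\notin D$ form a disc, so $\ln(F/s)$ is single valued. On the shell we have the real holomorphic integral
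\[
\Psi=\ln(F\sigma)=\ln(F/s)+\ln(s\sigma).
\]
For $a=(t,v,\theta)\in[1,t_1]\times\mathbb R\times S^1$ put
\begin{equation}
c=t\sigma_0\tanh\Big(v+\frac{i\pi}{2\nu}\Big),\qquad \zeta=\varepsilon_0\,(\im c)\,e^{i\theta},
\end{equation}
where $\varepsilon_0>0$ is small. The point $c$ sweeps the upper half of the shell once, and $\im c\asymp e^{-2|v|}$. Let $s_a(x,y)$ be the root near $s_c$ of
\begin{equation}
\sigma-\zeta\Psi=c .
\end{equation}
The left hand side is an integral, so $h_a=\sqrt{fs_a}$ solves \eqref{HJ} on $R'$. The functions $h_a$ and $1/h_a$ are bounded in $C^\infty$ uniformly in $a$, and $|\im s_a|\asymp\im c$. For real $s$, the function $\ln(s-s_a)$ is holomorphic in $\zeta$ on the disc $|\zeta|\leq\varepsilon_0\im c$.

We now build two measures in $a$. Let $\eta(c)$ be a smooth complex function, equal to $0$ near $\bar D$ and to $1$ near the complement of $t_1D$, with $\eta(\bar c)=\overline{\eta(c)}$. Near the real axis we take it to be an almost analytic extension, so that $\bar\partial\eta$ vanishes on that axis to infinite order. Define $\Gamma=\eta(\sigma)\Psi-\ln(s\sigma)$ for $\sigma\in t_1D$, and $\Gamma=\ln(F/s)$ elsewhere. This is a smooth function on the sphere of slopes, and $\Gamma(\infty)=\lambda$. For real $s$ the Cauchy--Pompeiu formula gives
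\[
\Gamma(s)=\lambda+\frac2\pi\re\int_{\im c>0}\bar\partial\eta(c)\,\frac{\Psi(s_c)\,\partial_cs_c}{s-s_c}\,dA(c),
\]
where $dA$ is the area element. Since $\partial_\zeta s_a=\Psi\,\partial_cs_c$ at $\zeta=0$, the fraction equals
\[
-\partial_\zeta\ln(s-s_a)\big|_{\zeta=0}=-\frac1\pi\int_0^{2\pi}\ln|f\,(s-s_a)|\,\frac{d\theta}{\zeta}.
\]
Therefore
\begin{equation}\label{mu1}
\Gamma(s)=\lambda+\int\ln|f\,(s-s_a)|\,d\mu_1,\qquad d\mu_1=-\frac{2}{\pi^2}\re\frac{\bar\partial\eta}{\zeta}\,dA\,d\theta .
\end{equation}

The measure $\mu_1$ is not positive, and by itself it would lead to a rational integral. We correct this with
\[
d\mu_0=\frac{\nu}{2\pi^2}\,\frac{dt\,dv\,d\theta}{\cosh\nu v}.
\]
In $\int\ln|f\,(s-s_a)|\,d\mu_0$, the average over $\theta$ replaces $s_a$ by $s_c$. By symmetry under conjugation, the integral over $v$ is the average over the boundary of $tD$ with the harmonic measure seen from $0$. The function $c\,f\,(s-s_c)$ is holomorphic in $c$, equals $-1$ at $c=0$, and vanishes only at $c=\sigma(s)$. Jensen's formula thus gives, for real $s$,
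\begin{equation}\label{mu0}
\int\ln|f\,(s-s_a)|\,d\mu_0=\mathfrak g(\sigma)+\text{const},\qquad \mathfrak g=\int_1^{t_1}\mathfrak g_t\,dt .
\end{equation}
Here $\mathfrak g_t$ is the Green function of $tD$ with pole at $0$, extended by zero. At $\sigma=t\sigma_0\tanh w\in tD$ it equals $\ln|\coth(\nu w/2)|$.

The density of $\mu_1$ in $(t,v,\theta)$ decays faster than every exponential in $|v|$. For large $\Lambda$, the measure $\mu=\Lambda\mu_0+\mu_1$ therefore has a positive continuous density comparable to $e^{-\nu|v|}$. Set $u=\ln|s|+\Gamma+\Lambda\mathfrak g(\sigma)$ for real $s$. By \eqref{mu1} and \eqref{mu0},
\begin{equation}\label{u}
u=\ln|fs|+\int\ln|f\,(s-s_a)|\,d\mu+\text{const}.
\end{equation}
For $\sigma\notin t_1D$ we have $u=\ln|F|$, so $u-\ln|s|\to-\lambda$ as $s\to0$. In this limit \eqref{u} becomes
\begin{equation}\label{continuum}
\lambda+\int\ln|h_a|\,d\mu=\text{const}.
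\end{equation}
This is \eqref{cancel} with a continuum of factors.

We shall also need to locate the real zeros of
\begin{equation}\label{U}
U:=s\,\partial_su=1+\int\re\frac{s}{s-s_a}\,d\mu .
\end{equation}
For real $\sigma\in t_1\bar D$, the function $U$ is a positive multiple of
\[
1-\sigma\partial_\sigma(\eta\Psi)-\Lambda\sigma\mathfrak g'(\sigma),
\]
where the derivative is taken at fixed $(x,y)$. The factor $-\sigma\mathfrak g'$ is nonnegative, and it has a positive lower bound on the support of $1-\eta$. Off that support the first two terms have a positive sum, by (c). So, after increasing $\Lambda$, we have $U>0$ for all these $\sigma$. Also $U=1$ at $s=0$. We conclude that \emph{every zero of $U$ has a finite nonzero slope, and near it $u=\ln|F|$ and $Q$ are independent real integrals.}

\section{The reduction to finitely many charges}

Replacing $\mu$ by a discrete measure introduces a small error in \eqref{continuum}. We remove it by changing $f$ to $fe^\phi$. The solutions $h_a$ change as well, and their response is of the same order as $\phi$.

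\subsection{Deforming the solutions}

We regard $R'$ as part of a flat torus and fix a cutoff $\chi$, equal to $1$ near $R$ and supported in the interior of $R'$. Let $l=k+3$ and $\cD=(1-\Delta)^{l/2}$. Then the Sobolev space $H^{l-1}$ is an algebra contained in $C^k$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of real $L^2$.

The vector field $L_a=h_a^{-1}(\partial_x+s_a\partial_y)$ annihilates $\tau_a=\tau(x,y,s_a)$. Since $\tau_a-\tau_c=O(\varepsilon_0\im c)$ in $C^\infty$, property (P1) holds for $\tau_a$ too. Thus $\tau_a$ is a complex coordinate on $R'$, and $L_a$ is a multiple of $\partial/\partial\bar\tau_a$. The Cauchy transform in this coordinate gives an operator $\mathcal T_a$ with $L_a\mathcal T_aw=\chi w$. The operator
\[
B_a=\chi\,h_a^{-1}\partial_x\mathcal T_a
\]
is classical pseudodifferential of order zero and depends continuously on $a$. Its principal symbol
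\begin{equation}\label{symbol}
b_a=\chi^2\frac{\xi_1}{\xi_1+s_a\xi_2}=\chi^2\frac{s}{s-s_a},\qquad s=-\frac{\xi_1}{\xi_2},
\end{equation}
is even in $\xi$.

In the real coordinates of (P1), which are uniformly controlled, $\partial/\partial\bar\tau_a$ is the constant coefficient operator $\frac12(\partial_1+i(\im c)^{-1}\partial_2)$. Hence each symbol seminorm of $B_a$ grows at most like a power of $1/\im c$, with an exponent determined by the order of the seminorm. The estimates below use a number of seminorms that depends only on $l$. Their constants are therefore $O(e^{\kappa|v|})$ with an exponent $\kappa$ that depends only on $l$. The integer $\nu$ of \eqref{lens} is chosen so that
\begin{equation}\label{nu}
\nu>\kappa+1 .
\end{equation}
The sharp corners of the lens thus give little weight to the solutions with nearly real slope.

Let $P$ be a polynomial, and suppose that
\begin{equation}\label{deform}
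(1+z_a)(1+w_a-z_a)=e^\phi,\qquad z_a=B_aw_a+\chi\,h_a^{-1}\partial_xP(\tau_a).
\end{equation}
With $S=\mathcal T_aw_a+P(\tau_a)$ we then have, on $R$,
\[
h_a(1+z_a)=h_a+S_x,\qquad \frac{fe^\phi}{h_a(1+z_a)}=\frac f{h_a}+S_y .
\]
So $h_a(1+z_a)$ solves \eqref{HJ} for the conformal factor $fe^\phi$.

The freedom in $P$ will remove a finite dimensional obstruction. Let $\mathcal V$ be the space of smooth real functions on the torus that agree on $R$ with
\begin{equation}\label{controls}
\int\re\big(h_a^{-1}\partial_xP_a(\tau_a)\big)\,d\mu ,
\end{equation}
where the $P_a$ are complex polynomials of bounded degree, continuous and compactly supported in $a$. We claim that $\mathcal V$ is dense in $H^l$.

Let a real distribution $\varrho$ annihilate $\mathcal V$. It is supported in $R$. Since $\mu$ has a positive density, $\varrho$ annihilates $h_a^{-1}\partial_xP(\tau_a)$ for every $a$ and every $P$. Averaging over $\theta$ sets $\zeta=0$. Hence $\varrho$ annihilates $m_cP'(\tau_c)$, where $m_c=(c\,fs_c)^{-1/2}\partial_x\tau_c$ is analytic and has no zeros. By analytic continuation this holds for all $c\in D$. For real $c$ it says that the push-forward of $m_c\varrho$ by $\tau_c$ has no nonzero moments, so it vanishes. In other words, a ray transform of $\varrho$ with a nonvanishing analytic weight is zero on all geodesics near the lines $x=\text{const}$.

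Proposition 1 of \cite{FSU} states that if such a transform, for an analytic family of curves, vanishes near a curve without conjugate points, then no conormal of that curve lies in the analytic wave front set. Our lines have no conjugate points, because by \eqref{vertical} their Jacobi fields are affine functions of $\int f\,dy$. On the other hand, at a point where $x$ is maximal on the support of a nonzero distribution, $dx$ does lie in its analytic wave front set \cite[Theorem 8.5.6]{HormanderI}. So $\varrho=0$, which proves the claim.

\subsection{The linear problem}

For a measure $\mu'$ define, on real functions,
\[
A_{\mu'}\phi=\phi+\int\re(B_a\phi)\,d\mu' .
\]
Let $\mu_V$ be the restriction of $\mu$ to $|v|\leq V$. The operator $\cD A_{\mu_V}\cD^{-1}$ has a real principal symbol $U_V$. Its skew part has a principal symbol $iU_V'$ of order $-1$. By \eqref{nu}, as $V\to\infty$ these symbols converge on $|\xi|=1$, in $C^1$ and $C^0$ respectively, to limits $U$ and $U'$. By \eqref{symbol}, near $R$ the limit $U$ is the function \eqref{U}.

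Since $U$ may vanish, $A_\mu$ need not be elliptic. The second integral $Q$ supplies an escape function. Let $\{\,,\}$ be the Poisson bracket in $(x,y,\xi_1,\xi_2)$. For functions of $(x,y,s)$ with $s=-\xi_1/\xi_2$,
\[
\xi_2\{U,Q\}=Q_s\,XU-U_s\,XQ .
\]
Near a zero of $U$ we have $XQ=Xu=0$. At the zero $u_s=0$, and differentiating $Xu=0$ in $s$ gives $XU=-s\,u_y$. Hence
\begin{equation}
\xi_2\{U,Q\}=-s\,u_yQ_s\neq0\qquad\text{where }U=0,
\end{equation}
because $u_yQ_s-u_sQ_y\neq0$ for independent integrals.

Take a smooth real symbol $\beta$, odd in $\xi$ and homogeneous of degree one, that equals $\xi_2^2\{U,Q\}e^{M_1Q}$ near the zeros of $U$ over $R$. At those zeros
\[
\tfrac12\{U,\beta\}-\beta U'=e^{M_1Q}\Big(\tfrac12M_1\,\xi_2^2\{U,Q\}^2+O(1)\Big),
\]
which is positive for large $M_1$. Let $\chi_1\geq0$ be a smooth function that vanishes exactly on $R$. By compactness, for large $M_2$ we have
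\begin{equation}\label{positive}
\tfrac12\{U,\beta\}-\beta U'+M_2\,UU_0+M_2\chi_1>0
\end{equation}
over the whole torus. Here $U_0$ is a smooth, real, even symbol of degree zero with $|U-U_0|\leq M_2^{-2}$.

Let $W$ be the sum of a real skew-adjoint operator with principal symbol $i\beta$ and a real operator with principal symbol $M_2U_0$. We look for $\phi$ in the form
\begin{equation}\label{phi}
\phi=\cD^{-1}W\psi\in H^{l-1},\qquad \psi\in L^2 .
\end{equation}
The symmetric part of $\psi\mapsto\cD(A_{\mu_V}\phi+M_2\chi_1\cD^{-1}\psi)$ has order zero. By \eqref{nu} it converges in operator norm as $V\to\infty$, and its principal symbol converges to \eqref{positive}. G\aa rding's inequality, applied for one large $V$, gives a constant $c_0>0$ and a compact operator $\mathcal K$ such that
\[
\big\langle\cD(A_\mu\phi+M_2\chi_1\cD^{-1}\psi)+\mathcal K\psi,\ \psi\big\rangle\geq3c_0\|\psi\|^2
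\]
for smooth $\psi$.

Since $\mathcal V$ is dense, the compact operator $\cD^{-1}\mathcal K:L^2\to H^l$ is a norm limit of finite rank operators with values in $\mathcal V$. We replace it by one of them. This determines polynomials $P_a$ in \eqref{controls} that depend linearly on $\psi$, and we write $\Pi_a\psi=\chi h_a^{-1}\partial_xP_a(\tau_a)$. The remaining terms vanish on $R$. We collect them, together with $M_2\chi_1\cD^{-1}$, in a bounded operator $\Pi:L^2\to H^l$. Setting
\[
\mathcal L_{\mu'}\psi=\cD\Big(A_{\mu'}\phi+\int\re\Pi_a\psi\,d\mu'+\Pi\psi\Big),
\]
we have arrived at
\begin{equation}\label{coercive}
\langle\mathcal L_\mu\psi,\psi\rangle\geq2c_0\|\psi\|^2,\qquad \Pi\psi=0\ \text{ on }R .
\end{equation}

\subsection{The nonlinear problem}

Take $V$ large, and then a discrete measure
\[
\mu'=\frac2n\sum_{i=1}^m\delta_{a_i}
\]
supported in $|v|\leq V$ and weakly close to $\mu_V$. All our operators depend continuously on $a$. So, by \eqref{nu} and \eqref{coercive}, we can arrange that
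\begin{equation}\label{discrete}
\langle\mathcal L_{\mu'}\psi,\psi\rangle\geq c_0\|\psi\|^2,\qquad \|\cD E\|=O(e^{-\nu V}),
\end{equation}
where $E=\chi\int\ln|h_a|\,d(\mu-\mu')$. The mass of $\mu'$ stays bounded.

Let $\|\psi\|\leq r:=e^{-(\kappa+1)V}$, and define $\phi$ by \eqref{phi}. For $|v|\leq V$ equation \eqref{deform} becomes
\begin{equation}\label{w}
w_a+z_a(w_a-z_a)=e^\phi-1,\qquad z_a=B_aw_a+\Pi_a\psi .
\end{equation}
By the contraction principle it has a unique solution $w_a$ of size $O(r)$ in $H^{l-1}$. We shall find a zero of
\begin{equation}\label{F}
\mathcal F(\psi)=\cD\Big(\phi+\int\ln|1+z_a|\,d\mu'+\Pi\psi-E\Big).
\end{equation}

The map $\mathcal F$ loses one derivative, but this loss disappears from $\langle\mathcal F(\psi),\psi\rangle$. To see this we use three standard facts about the paradifferential operators $T_\alpha$ \cite{Bony,Metivier}.
\begin{itemize}
\item For symbols that are Lipschitz in the base point, $T_\alpha T_{\alpha'}-T_{\alpha\alpha'}$ and $T_\alpha^*-T_{\bar\alpha}$ are one order lower than their terms. Their norms are controlled by the Lipschitz seminorms of the symbols.
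\item A classical pseudodifferential operator with principal symbol $\alpha$ differs from $T_\alpha$ by an operator one order lower.
\item If $\mathcal G$ is smooth and vanishes to second order at $0$, and $w$ is small in $H^{l-1}$, then $\mathcal G(w)-T_{\mathcal G'(w)}w$ is $O(\|w\|^2_{H^{l-1}})$ in $H^l$.
\end{itemize}
We drop the index $a$ and write $\equiv$ for equality up to terms that are $O(e^{\kappa V}r^2)$ in $H^l$. Equation \eqref{w} gives
\[
w+T_\ell\,w\equiv\phi+T_{e^\phi-1}\,\phi,\qquad \ell=z+(w-2z)\,b .
\]
We apply $1+T_{(1+\ell)^{-1}-1}$ to both sides and use $\ln(1+z)\equiv z+T_{(1+z)^{-1}-1}z$. The result is
\[
\ln(1+z)\equiv B\phi+\Pi_a\psi+T_\alpha\phi,\qquad \alpha=b\,\Big(\frac{e^\phi}{(1+\ell)(1+z)}-1\Big).
\]
The symbol $\alpha$ has order zero, is even in $\xi$, and has Lipschitz seminorms $O(e^{\kappa V}r)$. Because it is even and $\phi$ is real, $\re T_\alpha\phi=T_{\re\alpha}\phi$. The first order operator $\cD T_{\re\alpha}\cD^{-1}W$ has the purely imaginary principal symbol $i\beta\re\alpha$. Its symmetric part is therefore bounded on $L^2$, with norm $O(e^{\kappa V}r)$. Together with \eqref{discrete}, this gives for smooth $\psi$ with $\|\psi\|=r$
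\[
\langle\mathcal F(\psi),\psi\rangle\geq c_0r^2-O(e^{\kappa V}r^3)-O(e^{-\nu V}r).
\]
By \eqref{nu} and the choice of $r$, the right hand side is positive for large $V$.

By Brouwer's theorem, the projection of $\mathcal F$ onto the trigonometric polynomials of any given degree has a zero among those polynomials, of norm at most $r$. Let the degree tend to infinity and pass to a weakly convergent subsequence with limit $\psi$. Along a further subsequence, $\phi$ and the finitely many $w_{a_i}$ converge weakly in $H^{l-1}$ and strongly in the algebra $H^{l-2}$. We may therefore pass to the limit in \eqref{w} and \eqref{F}, and we obtain $\mathcal F(\psi)=0$.

Put $\tilde f=fe^\phi$ and $h_i=h_{a_i}(1+z_{a_i})$. These functions belong to $C^k(R)$ and have no zeros, and by section 6.1 the $h_i$ solve \eqref{HJ} for $\tilde f$. On $R$ we have $\Pi\psi=0$ and $\chi=1$. Hence $\mathcal F(\psi)=0$ and \eqref{continuum} give
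\[
\ln\tilde f+\frac2n\sum_{i=1}^m\ln|h_i|=\lambda+\int\ln|h_a|\,d\mu=\text{const},
\]
which is \eqref{cancel}. Finally, $\|\phi\|_{C^k}=O(r)$ tends to zero as $V\to\infty$. This completes the proof of the theorem.

\section{Examples}

\subsection{Example 1. A metric with a Killing vector}

The cancellation can be seen directly when $f=f(x+y)$. For a real constant $c$ with $c^2<4f$ take
\[
h=\tfrac12\big(\sqrt{4f-c^2}+ic\big).
\]
Then $f/h=\bar h$, so \eqref{HJ} holds, and $f^{-1}|h|^2=1$. This is \eqref{cancel} with $m=1$ and $n=-1$. Despite the negative exponent, \eqref{K} is a polynomial:
\[
K=p^{-2}\big(p^4-(2f-c^2)p^2H+f^2H^2\big)=(p-q)^2+c^2H .
\]
We recover the charge of the Killing vector $\partial_x-\partial_y$.

\subsection{Example 2. Metrics with many conjugate points}

On the square $[0,L]^2$ let
\[
\lambda=(x-y)^2+(x-y)^3\lambda_1(x,y),
\]
with $\lambda_1$ an arbitrary smooth function. The diagonal is a geodesic, and deviations $\delta y$ from it obey $\delta y''=-4\,\delta y$. Its conjugate points are thus $\pi/2$ apart in $x$.

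Suppose that $L>\pi/2$. No real $C^1$ solution of \eqref{HJ} on the square can have the diagonal among its trajectories, since the neighboring trajectories would yield a deviation without zeros. So the first order reduction of \cite{DTC} cannot describe this geodesic over its whole length. The theorem, on the other hand, applies for every $L$ and every $\lambda_1$.

The example also shows that the zeros of $U$ in section 6 cannot be avoided. For any integral $u$, the derivative $\partial u/\partial q$ solves the deviation equation, so it vanishes somewhere on the diagonal.

\section{Conclusion}

We have associated a non-local charge with each complex solution of the Hamilton--Jacobi equation. After an arbitrarily small change of a two dimensional Lorentzian metric, finitely many of these charges combine with the one of \cite{DTC} into a Killing tensor. The geodesic problem is then solved by the quadrature \eqref{quad}. Since a conformal factor can be extended from a compact set to a rectangle, the result holds on every compact part of a spacetime with global null coordinates.

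In view of \cite{KM}, the metrics with a nontrivial Killing tensor form a set that is both meager and dense in the $C^k$ topology. In particular, no open condition on a metric \eqref{metric} on a rectangle can exclude Killing tensors of all ranks, although open conditions exclude each rank separately.

Three limitations should be noted. The proof gives no bound on the rank. The approximating metric has any prescribed finite smoothness, but we have not shown that it can be taken $C^\infty$ or analytic. Lastly, the Lorentzian signature is used in an essential way, through the real null lines that bound the strips of section 4, and we make no claim about Riemannian surfaces.

\end{document}
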